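\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dd}{\mathsf d}
\renewcommand{\d}{\mathrm d}
\newcommand{\bb}{{\bf b}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\loc}{{\rm loc}}
\newcommand{\rcd}{{\rm RCD}}
\newcommand{\Ent}{{\rm Ent}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lip}{lip}

\title{\Large{\bf Monotone vector fields and contraction semigroups on metric measure spaces}}
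\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a nonlinear Hille--Yosida theorem on $\rcd(k,N)$ spaces with $N<\infty$: semigroups of $K$-contractions are in one-to-one correspondence with measurable $K$-monotone vector fields. No integrability, differentiability or bound on the divergence is assumed. The correspondence fails for $N=\infty$. On non-collapsed spaces without boundary, we deduce that monotone vector fields are locally bounded and that continuous $K$-convex functions are locally Lipschitz.
\end{abstract}

\tableofcontents

\section{Introduction}

Monotone operators are the basic source of well-posed nonlinear evolutions in Hilbert space. Their theory rests on the following counterpart of the Hille--Yosida theorem (see \cite{Bre}).

\begin{theorem}[Minty \cite{Mi}, K\=omura \cite{Ko}, Crandall--Pazy \cite{CP}]\label{th-hilbert}
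Let $H$ be a Hilbert space.
\begin{itemize}
\item[1)] For every maximal monotone operator $A$, the inclusion $\dot x\in-Ax$ defines a continuous semigroup of contractions on the closure of the domain of $A$.
\item[2)] Every continuous semigroup of contractions on a closed convex subset of $H$ arises in this way from exactly one maximal monotone operator.
\end{itemize}
\end{theorem}

A maximal monotone operator with domain $\R^n$ is single-valued almost everywhere, and is determined by these values (see \cite{AA}). So contraction semigroups on $\R^n$ correspond to monotone vector fields defined almost everywhere. In this form the statement makes sense on metric measure spaces.

Part 1) has been extended in several directions. Monotone vector fields are studied on Hadamard manifolds in \cite{LLM}, on ${\rm CAT}(0)$ spaces under a surjectivity condition in \cite{CKK}, and on Wasserstein spaces in \cite{CSS}. Recently Conger, Hoffmann and Savar\'e \cite{CHS} constructed dissipative evolutions in metric spaces under a barycentric convexity hypothesis. For gradient flows see \cite{AGS-G, Pe, La}. These constructions use some convexity or concavity of the squared distance along curves. A lower Ricci bound controls only its Laplacian.

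\bigskip

On $\rcd$ spaces there are two ways to produce a flow. Sturm \cite{S-G} constructs the gradient flow of a continuous $K$-convex function $u$, using that $e^{-ju}\mm$ has a lower Ricci bound for every $j>0$. This applies to gradients only. Ambrosio and Trevisan \cite{AT} construct regular Lagrangian flows for Sobolev vector fields with a bound on the divergence.

Han \cite{Han} introduced $K$-monotone vector fields $\bb\in L^2_\loc(TX)$ on $\rcd(k,\infty)$ spaces. He proved that $K$-monotonicity is equivalent to exponential contraction of the flow, \emph{provided that $-\bb$ has a unique regular Lagrangian flow}. This proviso excludes simple examples, such as $\nabla|x|$ on $\R$ or a nonzero constant field on $[0,1]$, whose flows concentrate mass. He also remarked that the regularity of convex functions on such spaces is unclear. Later work on convexity \cite{BG, OA} concerns its relation with the Hessian.

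Three questions remain. Does monotonicity alone produce a flow? Does every contracting flow come from a vector field? What regularity does monotonicity force? We answer them in finite dimension.

\bigskip

A \emph{$K$-contraction semigroup} is a family of maps $F_t:X\to X$, $t\ge0$, with $F_0={\rm Id}$ and $F_{t+s}=F_t\circ F_s$, whose orbits are continuous, and such that
\[
\dd(F_tx,F_ty)\le e^{-Kt}\dd(x,y)\qquad\text{for all }x,y\in X,\ t\ge0 .
\]
Let $L^0(TX)$ be the space of measurable vector fields. We say that $(F_t)$ is \emph{generated by $-\bb$} if for every locally Lipschitz function $f$
\[
\lim_{t\downarrow0}\frac{f(F_tx)-f(x)}t=-\la\bb,\nabla f\ra(x)\qquad\text{for }\mm\text{-a.e. }x .
\]
We write $c(x,y)=c_x(y)=\frac12\dd^2(x,y)$. Our main result is the following.

\begin{theorem}\label{th-main}
Let $(X,\dd,\mm)$ be an $\rcd(k,N)$ space with $N<\infty$, and let $K\in\R$. For $\bb\in L^0(TX)$ the following are equivalent.
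\begin{itemize}
\item[1)] $\bb$ is $K$-monotone in the sense of optimal transport (Definition \ref{def-mono}).
\item[2)] For $\mm\otimes\mm$-a.e. $(x,y)$,
\begin{equation}\label{eq-P}
\la\bb,\nabla c_y\ra(x)+\la\bb,\nabla c_x\ra(y)\ge K\dd^2(x,y).
\end{equation}
\item[3)] There is a $K$-contraction semigroup generated by $-\bb$.
\end{itemize}
In this case the semigroup is unique, and $\dd(F_tx,x)/t\to|\bb|(x)$ as $t\downarrow0$ for $\mm$-a.e. $x$.

Conversely, every $K$-contraction semigroup on $X$ is generated by $-\bb$ for exactly one $\bb\in L^0(TX)$.
\end{theorem}

The field is defined only almost everywhere, while the flow is defined at every point and may carry all the mass into a null set. To our knowledge the theorem is new even for finite-dimensional Alexandrov spaces. For $N=\infty$, both the uniqueness of the semigroup and the existence of a generator fail (Remark \ref{rk-infty}).

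The second result concerns regularity.

\begin{theorem}\label{th-reg}
Let $(X,\dd,\cH^N)$ be a non-collapsed $\rcd(k,N)$ space, and let $(F_t)$ be a $K$-contraction semigroup, generated by $-\bb$.
\begin{itemize}
\item[1)] For every bounded set $B_0$ there is $C$ such that $\dd(F_{t+h}x,F_tx)\le Ch/t$ for all $x\in B_0$ and $0<h\le t\le1$.
\item[2)] If $X$ has no boundary, then $\dd(F_hx,x)\le Ch$ for all $x\in B_0$ and $h\le 1$. In particular every $K$-monotone vector field is locally bounded.
\end{itemize}
\end{theorem}

Let us describe the proofs. We characterize orbits by a version of B\'enilan's integral inequality \cite{Be}, tested at almost every point. The only second order tool is a minimum principle (Proposition \ref{prop-min}). It moves a minimum point into any given set of full measure, as in the variational principles of Gigli \cite{G-H} and Mondino--Semola \cite{MS}. Applied at barycenters, it gives an inequality of Debrunner--Flor type \cite{DF}. A minimax argument then solves the implicit Euler step, with a probability measure in place of a point. The minimum principle also shows that in the limit these measures do not spread. The idea of constructing a flow of measures and proving that it preserves Dirac masses is due to Sturm \cite{S-G}. For the converse we average squared distances along orbits. The resulting functions increase at most linearly along the flow, and there are enough of them to bound the speed almost everywhere.

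\bigskip

The main contributions are as follows.
\begin{itemize}
\item[a)] We construct flows on $\rcd(k,N)$ spaces from monotonicity alone. For finite $N$ this removes the hypothesis on regular Lagrangian flows from \cite{Han}.
\item[b)] We extend K\=omura's theorem on generators to these spaces.
\item[c)] We prove local Lipschitz regularity of convex functions on non-collapsed spaces without boundary.
\item[d)] We obtain a product formula for any two contraction semigroups, and stability under measured Gromov--Hausdorff convergence without bounds on the divergence.
\end{itemize}

Section 2 collects the facts we need on optimal transport, differentiability and heat flow. Theorems \ref{th-main} and \ref{th-reg} are proved in Section 3. Section 4 contains the applications c) and d).

\section{Preliminaries}

\subsection{Metric measure spaces and optimal transport}

Throughout, $(X,\dd,\mm)$ is an $\rcd(k,N)$ space with $1\le N<\infty$ and $\supp\mm=X$, and $X$ is not a point. It is proper, geodesic and locally doubling, and it supports a Poincar\'e inequality. ``Almost everywhere'' refers to $\mm$ unless stated otherwise. If $E\subset\bar B_R(y)$ is compact and $0<t\le\frac12$, the set $E_t$ of points $\gamma_t$ on geodesics $\gamma:[0,1]\to X$ from $y$ to $E$ satisfies \cite{S-O2}
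\begin{equation}\label{eq-mcp}
\mm(E_t)\ge C(k,N,R)^{-1}\,t^N\mm(E).
\end{equation}

Let $\mu,\nu\in\cP(X)$ have bounded supports. A \emph{Kantorovich pair} consists of locally Lipschitz functions $\varphi,\psi$ on $X$ such that $\varphi(x)+\psi(y)\le c(x,y)$ on $\supp\mu\times\supp\nu$ and $\int\varphi\,\d\mu+\int\psi\,\d\nu=\frac12W_2^2(\mu,\nu)$. On the supports such a pair agrees with $c$-concave Kantorovich potentials.

For $\alpha\in\cP_2(X)$ put $Q_\alpha:=\int c_x\,\d\alpha(x)$. Let $\cQ$ be the closed convex hull of $\{c_x:x\in X\}$ for locally uniform convergence. It contains every $Q_\alpha$. By Minkowski's inequality, each $q\in\cQ$ satisfies
\begin{equation}\label{eq-Q}
\big|\sqrt{2q(y)}-\sqrt{2q(y')}\big|\le\dd(y,y')\le\sqrt{2q(y)}+\sqrt{2q(y')}.
\end{equation}
So $q$ is locally Lipschitz and has compact sublevel sets, and $q(x)=0$ only if $q=c_x$.

\subsection{Tangent module and differentiability}

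We use the calculus of \cite{G-N}, and in particular the following facts.
\begin{itemize}
\item[(C1)] For locally Lipschitz $f$, $|\nabla f|$ equals the local Lipschitz constant $\lip f$ almost everywhere \cite{Ch}.
\item[(C2)] If $f_j\to f$ locally uniformly, with locally bounded Lipschitz constants, then $\nabla f_j\to\nabla f$ weakly in $L^2_\loc$.
\item[(C3)] Bounded vector fields with bounded divergence are dense in the separable space $L^2(TX)$.
\item[(C4)] $X\times X$ is $\rcd(k,2N)$, and its heat semigroup is the tensor product of those of the factors \cite{AGS-M, EKS}. Hence sums of products $f(x)g(y)$ of compactly supported Lipschitz functions are dense in $W^{1,2}(X\times X)$.
\end{itemize}
Since $|\nabla c_x|=\dd(x,\cdot)$, (C2) shows that $x\mapsto\nabla c_x$ is strongly continuous into $L^2_\loc(TX)$. We fix a jointly Borel version of $\nabla c_x(y)$. Then $\nabla Q_\alpha=\int\nabla c_x\,\d\alpha(x)$.

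The next proposition restates the rectifiability of $X$.

\begin{proposition}\label{prop-diff}
There are an integer $n$, an isometric identification $L^0(TX)=L^0(X;\R^n)$, and uniformly Lipschitz maps $\xi_x:X\to\R^n$ with $\xi_x(x)=0$, Borel in $x$, with the following properties.
\begin{itemize}
\item[1)] For a.e. $x$ we have $|\xi_x(y)-\xi_x(y')|=\dd(y,y')+o(r)$ uniformly for $y,y'\in B_r(x)$. For every $v\in\R^n$ there are points $y_r$ with $\dd(x,y_r)=O(r)$ and $\xi_x(y_r)=rv+o(r)$.
\item[2)] For a.e. $x$ the averages of $|\nabla\xi^i_x-e_i|$ over $B_r(x)$ tend to $0$, and $\xi_x$ is $4$-bi-Lipschitz on a set of density one at $x$.
\item[3)] Every locally Lipschitz $f$ is differentiable at a.e. $x$, that is,
\[
f(y)=f(x)+\la\nabla f(x),\xi_x(y)\ra+o(\dd(x,y)).
\]
\end{itemize}
\end{proposition}

\begin{proof}
By \cite{MN, KeM, GP, BS} there is $n$ such that the tangent module has dimension $n$ and the following holds for each $\epsilon>0$. Up to a null set, $X$ is a countable disjoint union of Borel sets $U$ carrying $(1+\epsilon)$-bi-Lipschitz maps $\phi:U\to\R^n$ with $\phi_\sharp(\mm|_U)\ll\mathcal L^n$. Fix a measurable orthonormal frame, and extend each $\phi$ to a Lipschitz map on $X$.

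For a.e. $x\in U$, the set $U$ has density one at $x$, and $\phi(U)$ has density one at $\phi(x)$. By doubling, every $y$ is within $o(\dd(x,y))$ of $U$. So $\lip(p\cdot\phi)(x)\in[(1+\epsilon)^{-1},1+\epsilon]$ for all unit $p$. By (C1), the matrix $D\phi(x)$ with rows $\nabla\phi^i(x)$ has its singular values in this interval. Rademacher's theorem for $f\circ\phi^{-1}$ gives, for a.e. $x\in U$, a vector $p$ with $\lip(f-p\cdot\phi)(x)=0$. Applying (C1) to $f-p'\cdot\phi$ for rational $p'$, we get $\nabla f(x)=pD\phi(x)$.

Using the charts with $\epsilon=1$, put $\xi_x:=D\phi(x)^{-1}(\phi-\phi(x))$. Then 2), 3) and the second assertion of 1) follow. For the first assertion, apply 3) to the components of a chart with small $\epsilon$, and let $\epsilon\to0$.
\end{proof}

For $\bb\in L^0(TX)$, let $\cA(\bb)$ be the convex set of all $\sigma\in\cP(X)$ with bounded density and bounded support such that $|\bb|\in L^\infty(\sigma)$.

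\begin{lemma}\label{lem-small}
Let $\bb\in L^0(TX)$. Almost every $x$ has the following property. Let $\dd(x,y_r)=O(r)$, and let $\sigma_r$ be the normalization of
\[
\big(1-\dd(y_r,\cdot)/r\big)^+\,1_{\{|\bb|\le|\bb|(x)+1\}}\,\mm .
\]
Then $\sigma_r\in\cA(\bb)$ for small $r$, and as $r\downarrow0$:
\begin{itemize}
\item[1)] $\int\big(|\bb-\bb(x)|+\sum_i|\nabla\xi_x^i-e_i|\big)\,\d\sigma_r\to0$;
\item[2)] $\int\la\bb,\nabla g_r\ra\,\d\sigma_r\to0$ whenever the functions $g_r$ are uniformly Lipschitz on $B_r(y_r)$ and have oscillation $o(r)$ there.
\end{itemize}
\end{lemma}

\begin{proof}
Take a countable dense family of fields $V$ as in (C3). Almost every $x$ is a point of approximate continuity of $\bb$, is a Lebesgue point of each $V$, and satisfies $\inf_V|V(x)-\bb(x)|=0$. By doubling, 1) holds at such points.

Let $\chi_r=(1-\dd(y_r,\cdot)/r)^+$. The integral in 2) differs from $\int\chi_r\la V,\nabla g_r\ra\,\d\mm\big/\int\chi_r\,\d\mm$ by at most $C|V(x)-\bb(x)|+o(1)$. After subtracting a constant from $g_r$,
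\[
\int\chi_r\la V,\nabla g_r\ra\,\d\mm=-\int g_r\,{\rm div}(\chi_rV)\,\d\mm=o(1)\,\mm(B_r(y_r)).
\]
Taking the infimum over $V$ proves 2).
\end{proof}

We call $x$ \emph{good} for $\bb$ if Lemma \ref{lem-small} and parts 1), 2) of Proposition \ref{prop-diff} hold at $x$.

\subsection{Heat flow}

The heat flow $H_t$ acts linearly on $\cP_2(X)$. By \cite{AGS-M, AGMR}, if $\Ent(\nu)<\infty$ then
\begin{multline}\label{eq-evi}
\tfrac12W_2^2(H_t\mu,\nu)-\tfrac12W_2^2(\mu,\nu)\\
\le\int_0^t\Big(\Ent(\nu)-\Ent(H_s\mu)-\tfrac k2W_2^2(H_s\mu,\nu)\Big)\d s .
\end{multline}
Put $P_tf(y):=\int f\,\d H_t\delta_y$. The space-time contraction estimate of \cite{EKS}, applied to $H_t\delta_y$ and $\delta_x$, gives $C=C(k,N)$ such that
\[
P_tc_x\le(1+Ct)c_x+Ct\qquad(0<t\le1).
\]
Let $\cF$ be the convex cone of locally Lipschitz functions $f\ge0$ such that, on each bounded set, $P_tf\le f+Ct$ for some $C$ and all $t\le1$. By Fatou's lemma $\cQ\subset\cF$. By Jensen's inequality $\sqrt{\eta^2+\dd^2(x,\cdot)}\in\cF$ for $\eta>0$.

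\section{Main results}

\subsection{$K$-monotonicity and a minimum principle}

\begin{definition}[cf. \cite{Han}]\label{def-mono}
A field $\bb\in L^0(TX)$ is \emph{$K$-monotone} if
\[
\int\la\bb,\nabla\varphi\ra\,\d\mu+\int\la\bb,\nabla\psi\ra\,\d\nu\ge KW_2^2(\mu,\nu)
\]
for all $\mu,\nu\in\cA(\bb)$ and every Kantorovich pair $(\varphi,\psi)$.
\end{definition}

Property iii) below shows that for $\bb\in L^2_\loc(TX)$ this agrees with the definition in \cite{Han}.

\begin{proposition}\label{prop-equiv}
For $\bb\in L^0(TX)$ the following are equivalent.
\begin{itemize}
\item[i)] $\bb$ is $K$-monotone.
\item[ii)] Inequality \eqref{eq-P} holds $\mm\otimes\mm$-a.e.
\item[iii)] For all $\mu,\nu\ll\mm$ with bounded supports, every optimal plan $\pi$ and every Kantorovich pair $(\varphi,\psi)$,
\[
\la\bb,\nabla\varphi\ra(x)+\la\bb,\nabla\psi\ra(y)\ge K\dd^2(x,y)\qquad\text{for }\pi\text{-a.e. }(x,y).
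\]
\end{itemize}
\end{proposition}

\begin{proof}
Clearly iii) implies i). Say that $c$ has differential $(p,p')$ at $(x,y)$ if
\begin{equation}\label{eq-dc}
c(x',y')=c(x,y)+\la p,\xi_x(x')\ra+\la p',\xi_y(y')\ra+o(r)
\end{equation}
on $B_r(x)\times B_r(y)$. We claim that if $x,y$ are good and \eqref{eq-dc} holds, then each of i) and ii) implies
\begin{equation}\label{eq-claim}
\la\bb(x),p\ra+\la\bb(y),p'\ra\ge K\dd^2(x,y).
\end{equation}
Let $\sigma_r,\sigma_r'$ be the measures of Lemma \ref{lem-small} centered at $x$ and $y$. Under i), choose a Kantorovich pair for them with
\begin{align*}
\varphi_r(x')&=\min_{y'\in\supp\sigma'_r}\big(c(x',y')-\psi_r(y')\big),\\
\psi_r(y')&=\min_{x'\in\supp\sigma_r}\big(c(x',y')-\varphi_r(x')\big).
\end{align*}
Under ii), put $\varphi_r=Q_{\sigma_r'}$ and $\psi_r=Q_{\sigma_r}$, and integrate \eqref{eq-P} against $\sigma_r\otimes\sigma_r'$. In both cases
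\[
\int\la\bb,\nabla\varphi_r\ra\,\d\sigma_r+\int\la\bb,\nabla\psi_r\ra\,\d\sigma'_r\ge K\dd^2(x,y)-o(1).
\]
By \eqref{eq-dc}, $\varphi_r-\la p,\xi_x\ra$ has oscillation $o(r)$ on $B_r(x)$, and it is uniformly Lipschitz there. The same holds for $\psi_r-\la p',\xi_y\ra$ on $B_r(y)$. Lemma \ref{lem-small} gives \eqref{eq-claim}.

\medskip
\underline{i) $\Rightarrow$ ii)}. For a locally Lipschitz function $h$ on $X\times X$, let
\[
\omega(h)(x,y):=\limsup_{r\downarrow0}\frac1r\sup\big|h(x',y')-h(x',y)-h(x,y')+h(x,y)\big|,
\]
with the supremum over $B_r(x)\times B_r(y)$. At each point $\omega$ is a seminorm, it is bounded by $4\lip h$, and it vanishes on products of Lipschitz functions. By (C4), and (C1) on $X\times X$, we get $\omega(c)=0$ almost everywhere. By Fubini's theorem, for a.e. $(x,y)$ the function $c_y$ is differentiable at $x$ and $c_x$ is differentiable at $y$. Hence \eqref{eq-dc} holds with $p=\nabla c_y(x)$ and $p'=\nabla c_x(y)$, and \eqref{eq-claim} becomes \eqref{eq-P}.

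\medskip
\underline{ii) $\Rightarrow$ iii)}. For $\pi$-a.e. $(x,y)$, the points $x,y$ are good and are density points of $\supp\mu$ and $\supp\nu$, the functions $\varphi,\psi$ are differentiable there, and $\varphi(x)+\psi(y)=c(x,y)$. Put $p=\nabla\varphi(x)$, $p'=\nabla\psi(y)$ and $\ell=\dd(x,y)$. It suffices to prove \eqref{eq-dc}. The inequality $\ge$ follows from $\varphi+\psi\le c$, and it implies $|p|,|p'|\le\ell$. This settles the case $\ell=0$.

Let $\ell>0$ and fix a large $\Lambda$. On a geodesic from $x$ to $y$, let $\bar x$ and $\bar y$ lie at distance $\Lambda r$ from $x$ and $y$ respectively. The inequality $\ge$ at $(\bar x,y)$ gives $\la p,\xi_x(\bar x)\ra\le-\Lambda r\ell+o(r)$. Since $|\xi_x(\bar x)|=\Lambda r+o(r)$, this forces $|p|=\ell$ and $\xi_x(\bar x)=-\Lambda rp/\ell+o(r)$. So for $x'\in B_r(x)$,
\[
\dd(x',\bar x)=\big|\xi_x(x')+\Lambda rp/\ell\big|+o(r)\le\Lambda r+\la p,\xi_x(x')\ra/\ell+r/\Lambda+o(r).
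\]
The same estimate holds near $y$. Insert both in
\[
\dd(x',y')\le\dd(x',\bar x)+(\ell-2\Lambda r)+\dd(\bar y,y'),
\]
take squares, and let $r\to0$ and then $\Lambda\to\infty$. This gives the inequality $\le$ in \eqref{eq-dc}.
\end{proof}

\begin{proposition}[Minimum principle]\label{prop-min}
Let $\bb$ be $K$-monotone, and let $f\in\cF$ have compact sublevel sets. Let $g$ be continuous, with $g\le\la\bb,\nabla f\ra$ almost everywhere in a neighborhood of the set of minimizers of $f$. Then $g(x)\le0$ at some minimizer $x$ of $f$.
\end{proposition}

\begin{proof}
Fix $\nu\in\cA(\bb)$. For $0<\epsilon\le1$ let
\[
\psi(z):=\min_y\big(f(y)/\epsilon+c(y,z)\big),
\]
and let $T(z)$ be a Borel choice of minimizer. For $z$ near $\supp\nu$, every minimizer $y$ satisfies $f(y)\le\min f+C\epsilon$. Here and below $C$ does not depend on $\epsilon$. So the minimizers lie in a fixed compact set, and $|\nabla\psi|\le C$ $\nu$-a.e. Put $\mu=T_\sharp\nu$. The plan $(T,{\rm Id})_\sharp\nu$ is optimal, $(-f/\epsilon,\psi)$ is a Kantorovich pair, and $\mu$ minimizes
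\[
\mu'\mapsto\frac1\epsilon\int f\,\d\mu'+\frac12W_2^2(\mu',\nu).
\]

We show that $\mu\ll\mm$, by the flow interchange argument of \cite{MMS}. Comparing $\mu$ with $H_t\mu$ and using $f\in\cF$, we get
\[
\tfrac12W_2^2(H_t\mu,\nu)-\tfrac12W_2^2(\mu,\nu)\ge-Ct/\epsilon .
\]
By \eqref{eq-evi}, $\frac1t\int_0^t\Ent(H_s\mu)\,\d s$ is bounded above as $t\downarrow0$. By lower semicontinuity $\Ent(\mu)<\infty$.

Proposition \ref{prop-equiv} iii) now applies to $\mu$ and $\nu$. Since $\bb$ is bounded $\nu$-a.e., it gives $\la\bb,\nabla f\ra\le C\epsilon$ $\mu$-a.e. For small $\epsilon$, the support of $\mu$ lies in the given neighborhood. As $\mu\ll\mm$, there is a point $y_\epsilon$ with $g(y_\epsilon)\le C\epsilon$ and $f(y_\epsilon)\le\min f+C\epsilon$. Any limit point of $(y_\epsilon)$ has the required properties.
\end{proof}

\subsection{Integral solutions}

\begin{definition}
Let $\bb\in L^0(TX)$ and $K\in\R$. A \emph{relaxed solution} is a locally bounded, right-continuous curve $(q_t)_{t\ge0}$ in $\cQ$ such that for all $0\le s<t$
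\begin{equation}\label{eq-sol}
q_t-q_s\le\la\bb,\nabla I_{s,t}\ra-2KI_{s,t}\quad\text{a.e.},\qquad I_{s,t}:=\int_s^tq_r\,\d r .
\end{equation}
A continuous curve $(x_t)$ in $X$ is an \emph{integral solution} if $(c_{x_t})$ is a relaxed solution.
\end{definition}

Convex combinations and time shifts of relaxed solutions are relaxed solutions. For $\sigma\in\cA(\bb)$ define the continuous function
\[
G_\sigma(x):=\int\big(\la\bb,\nabla c_x\ra-2Kc_x\big)\,\d\sigma .
\]
Then $(x_t)$ is an integral solution if and only if
\begin{equation}\label{eq-G}
Q_\sigma(x_t)-Q_\sigma(x_s)\le\int_s^tG_\sigma(x_r)\,\d r\qquad\text{for all }s<t,\ \sigma\in\cA(\bb).
\end{equation}
Since $|\nabla I_{s,t}|\le\int_s^t\dd(x_r,\cdot)\,\d r$, Gr\"onwall's lemma shows that an integral solution satisfies, for a.e. $y$ and all $s<t$,
\begin{equation}\label{eq-gr}
\dd(x_t,y)\le e^{|K|(t-s)}\big(\dd(x_s,y)+(t-s)|\bb|(y)\big).
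\end{equation}
If all orbits of a $K$-contraction semigroup are integral solutions, one null set of points $y$ serves for all orbits. Indeed, it suffices to consider a countable dense set of initial points.

In the rest of this subsection $\bb$ is $K$-monotone. We write $D^+$ for the upper right derivative.

\begin{lemma}\label{lem-env}
Let $(q_t)$ be a relaxed solution, $f\in\cF$ and $h>0$. Put $\bar q_s:=I_{s,s+h}/h$ and $V(s):=\min(\bar q_s+f)$. Then $V$ is continuous. If $\la\bb,\nabla f\ra\ge-A$ almost everywhere near the minimizers of $\bar q_s+f$, then for some minimizer $y$
\[
D^+V(s)\le A-2K\bar q_s(y).
\]
\end{lemma}

\begin{proof}
We have $\bar q_s\in\cQ$. By \eqref{eq-Q} the minimizers stay in a bounded set when $s$ does, so $V$ is continuous. By \eqref{eq-sol}, the continuous function
\[
g:=(q_{s+h}-q_s)/h+2K\bar q_s-A
\]
satisfies $g\le\la\bb,\nabla(\bar q_s+f)\ra$ almost everywhere near the minimizers. Proposition \ref{prop-min} gives a minimizer $y$ with $g(y)\le0$. Now $V(s')\le\bar q_{s'}(y)+f(y)$, with equality at $s'=s$. The right derivative of $\bar q_{s'}(y)$ at $s'=s$ is $(q_{s+h}(y)-q_s(y))/h$.
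\end{proof}

\begin{proposition}\label{prop-contr}
Every relaxed solution satisfies $\min q_t\le e^{-2Kt}\min q_0$. Any two integral solutions satisfy $\dd(x_t,x_t')\le e^{-Kt}\dd(x_0,x_0')$.
\end{proposition}

\begin{proof}
Lemma \ref{lem-env} with $f=0$ gives $\min\bar q_t\le e^{-2Kt}\min\bar q_0$. Let $h\downarrow0$ and use right continuity and \eqref{eq-Q}. For the second assertion take $q_t=\frac12(c_{x_t}+c_{x'_t})$, whose minimum is $\frac18\dd^2(x_t,x_t')$.
\end{proof}

The next statement replaces Minty's theorem on the existence of resolvents.

\begin{proposition}\label{prop-res}
Let $h>0$ with $h|K|\le\frac14$. For every $\alpha\in\cP_2(X)$ there is $\beta\in\cP_2(X)$ such that
\begin{equation}\label{eq-res}
Q_\beta-Q_\alpha\le h\big(\la\bb,\nabla Q_\beta\ra-2KQ_\beta\big)\quad\text{a.e.}
\end{equation}
\end{proposition}

\begin{proof}
For $\sigma\in\cA(\bb)$ put $\Theta_\sigma:=Q_\sigma-hG_\sigma-\int Q_\sigma\,\d\alpha$. This function is continuous, and it is affine in $\sigma$. Since $|G_\sigma|\le C_\sigma\sqrt{Q_\sigma}+2|K|Q_\sigma$, it lies between $\frac14Q_\sigma-C_\sigma'$ and $2Q_\sigma+C_\sigma'$. So
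\[
\mathcal C_\sigma:=\Big\{\beta\in\cP(X):\int\Theta_\sigma\,\d\beta\le0\Big\}
\]
is weakly compact and is contained in $\cP_2(X)$. By Fubini's theorem, \eqref{eq-res} says that $\beta$ belongs to every $\mathcal C_\sigma$.

Each $\Theta_\sigma$ takes a nonpositive value. Indeed, integrating \eqref{eq-P} in $y$ against $\sigma$ gives $-G_\sigma\le\la\bb,\nabla Q_\sigma\ra$ almost everywhere. By Proposition \ref{prop-min}, $G_\sigma(x)\ge0$ at some minimizer $x$ of $Q_\sigma$. Hence
\[
\Theta_\sigma(x)\le\min Q_\sigma-\int Q_\sigma\,\d\alpha\le0.
\]

Suppose that $\mathcal C_{\sigma_1}\cap\dots\cap\mathcal C_{\sigma_l}=\emptyset$. Consider the set of $p\in\R^l$ such that $p_i\ge\int\Theta_{\sigma_i}\d\beta$ for some $\beta\in\cP_2(X)$ and all $i$. It is convex, it is closed by tightness, and it does not contain $0$. Strict separation gives $a_i\ge0$ with $\sum a_i=1$ and $\inf_X\sum a_i\Theta_{\sigma_i}>0$. This contradicts the previous paragraph for $\sigma=\sum a_i\sigma_i$. So the compact sets $\mathcal C_\sigma$ have the finite intersection property.
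\end{proof}

\begin{proposition}\label{prop-exist}
Every $x\in X$ is the starting point of a unique integral solution. These solutions are the orbits of a $K$-contraction semigroup.
\end{proposition}

\begin{proof}
By Proposition \ref{prop-contr} only existence has to be proved. For small $h=2^{-j}$, iterate Proposition \ref{prop-res} starting from $\alpha_0=\delta_x$. This gives measures $\alpha_l$, and we put $q^h_t:=Q_{\alpha_{\lceil t/h\rceil}}$. By \eqref{eq-Q}, $|\nabla q|\le\sqrt{2q}\le1+q$ for $q\in\cQ$. So for a.e. $y$ and all $j,l$,
\[
Q_{\alpha_l}(y)-Q_{\alpha_{l-1}}(y)\le h\big(|\bb|(y)+2|K|\big)\big(1+Q_{\alpha_l}(y)\big).
\]
For such $y$ and small $h$, the functions $t\mapsto q_t^h(y)$ are therefore uniformly bounded, with uniformly bounded variation, on bounded intervals. Apply Helly's theorem at a countable dense set of such $y$, and use \eqref{eq-Q}. Along a subsequence, $q_t^h\to q_t\in\cQ$ locally uniformly for every $t$. The limit curve has right limits, and it is continuous outside a countable set.

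Sum \eqref{eq-res}, integrate against $\sigma\in\cA(\bb)$, and pass to the limit using (C2). We obtain \eqref{eq-sol} for all $s<t$. In the same way \eqref{eq-sol} passes to the right limits $q_{t+}$, and it gives $q_{0+}\le q_0=c_x$. Thus $q_{0+}(x)=0$, so $q_{0+}=c_x$, and $(q_{t+})$ is a relaxed solution.

By Proposition \ref{prop-contr}, $\min q_{t+}=0$ for all $t$. Hence $q_{t+}=c_{x_t}$ for a locally bounded, right-continuous curve $(x_t)$ with $x_0=x$. If $x'$ is a limit point of $x_s$ as $s\uparrow t$, then \eqref{eq-sol} gives $c_{x_t}\le c_{x'}$, so $x_t=x'$. Therefore $(x_t)$ is continuous.
\end{proof}

\subsection{Generators}

The next two propositions do not assume that $\bb$ is monotone.

\begin{proposition}\label{prop-der}
Let $\bb\in L^0(TX)$, and let $(F_t)$ be a $K$-contraction semigroup whose orbits are integral solutions for $\bb$. Then
\[
\lim_{t\downarrow0}\xi_x(F_tx)/t=-\bb(x)\qquad\text{for a.e. }x .
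\]
In particular $(F_t)$ is generated by $-\bb$, and $\dd(F_tx,x)/t\to|\bb|(x)$ almost everywhere.
\end{proposition}

\begin{proof}
Let $x$ be a good point such that \eqref{eq-gr} holds with $y=x$ for all orbits. Write $x_t=F_tx$ and $\xi=\xi_x$. Then $\dd(x_t,x)=O(t)$. Fix $v\in\R^n$, take $y_r$ as in Proposition \ref{prop-diff}, and take $\sigma_r$ as in Lemma \ref{lem-small}. Put
\[
p_r:=\frac{\xi(x_r)}r,\qquad a_r:=\frac1{r^2}\int_0^r\xi(x_s)\,\d s,\qquad w_r:=\frac1r\int\xi\,\d\sigma_r .
\]
The vectors $p_r,a_r$ are bounded and do not depend on $v$, and $|w_r-v|\le1+o(1)$.

On $B_r(y_r)$ we have $c_{x_s}=\frac12|\xi-\xi(x_s)|^2+o(r^2)$, uniformly in $s\le r$. Hence
\[
\frac1{r^2}\int(c_{x_r}-c_x)\,\d\sigma_r=\frac12|p_r|^2-\la p_r,w_r\ra+o(1).
\]
Let $I=\int_0^rc_{x_s}\,\d s$ and $J=\frac12\int_0^r|\xi-\xi(x_s)|^2\,\d s$. On $B_r(y_r)$ the functions $(I-J)/r^2$ are uniformly Lipschitz and have size $o(r)$. By Lemma \ref{lem-small} and the chain rule,
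\[
\frac1{r^2}\int\la\bb,\nabla I\ra\,\d\sigma_r=\frac1{r^2}\int\la\bb,\nabla J\ra\,\d\sigma_r+o(1)=\la\bb(x),w_r-a_r\ra+o(1).
\]
Also $I=O(r^3)$ there. So \eqref{eq-sol} on $[0,r]$, integrated against $\sigma_r$, gives
\[
-\la p_r+\bb(x),w_r\ra\le|\bb(x)|\,|a_r|+o(1).
\]
Thus $\limsup_{r\downarrow0}\la p_r+\bb(x),-v\ra\le C$, with $C$ independent of $v$. Since $v\in\R^n$ is arbitrary, $p_r\to-\bb(x)$. The last assertions follow from Proposition \ref{prop-diff}.
\end{proof}

\begin{proposition}\label{prop-komura}
For every $K$-contraction semigroup $(F_t)$ there is $\bb\in L^0(TX)$ for which all orbits are integral solutions.
\end{proposition}

\begin{proof}
For $z\in X$ and $h>0$ put $\Phi_{z,h}:=\int_0^hc_{F_sz}\,\d s$. Integrate the inequality $c(F_{s+t}z,F_ty)\le e^{-2Kt}c(F_sz,y)$ over $s\in[0,h]$. This gives
\[
\Phi_{z,h}(F_ty)\le e^{-2Kt}\Phi_{z,h}(y)+\int_0^tc(F_sz,F_ty)\,\d s-\int_h^{h+t}c(F_sz,F_ty)\,\d s .
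\]
Hence, at \emph{every} point $y$,
\begin{equation}\label{eq-lyap}
\limsup_{t\downarrow0}\frac{\Phi_{z,h}(F_ty)-\Phi_{z,h}(y)}t\le c_z(y)-c_{F_hz}(y)-2K\Phi_{z,h}(y).
\end{equation}

\medskip
\underline{Step 1: positive spanning}. Let $Z\subset X$ be countable and dense, and consider the functions $\Phi=\Phi_{z,h}$ with $z\in Z$ and $h$ rational. We claim that for a.e. $y$ and every unit $v\in\R^n$, one of them satisfies $\la\nabla\Phi(y),v\ra>0$.

Otherwise, by measurable selection, there is a unit vector field $v$ on a set $E$ of positive measure with $\la\nabla\Phi,v\ra\le0$ on $E$ for all these $\Phi$. Since $\Phi_{z,h}/h\to c_z$ as $h\downarrow0$, (C2) gives $\la\nabla c_z,v\ra\le0$ almost everywhere on $E$. So $\la\nabla\dd(z,\cdot),v\ra\le0$ there. Every $L$-Lipschitz function $f$ equals $\inf_{z\in Z}\big(f(z)+L\dd(z,\cdot)\big)$. By locality and (C2), $\la\nabla f,v\ra\le0$ almost everywhere on $E$. Applying this to $\pm f$ gives $v=0$, a contradiction.

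\medskip
\underline{Step 2: finite speed}. The lower semicontinuous function
\[
S(y):=\sup_{0<t\le1}\dd(F_ty,y)/t
\]
is finite almost everywhere. Indeed, let $y$ be a point where Step 1 and Proposition \ref{prop-diff} 1) hold, and where all these $\Phi$ are differentiable. If $S(y)=\infty$, there are $t_j\downarrow0$ with $\dd(F_{t_j}y,y)/t_j\to\infty$, and such that $\xi_y(F_{t_j}y)/\dd(F_{t_j}y,y)$ tends to a unit vector $v$. Choose $\Phi$ with $\la\nabla\Phi(y),v\ra>0$. Then $(\Phi(F_{t_j}y)-\Phi(y))/t_j\to+\infty$, contradicting \eqref{eq-lyap}.

\medskip
\underline{Step 3: the field}. The fields $v_t(y):=\xi_y(F_ty)/t$, $t\le1$, satisfy $|v_t|\le CS$. Choose $t_j\downarrow0$ and $\bb$ such that $v_{t_j}/(1+S)\to-\bb/(1+S)$ weakly$^*$ in $L^\infty$. Let $\sigma$ have bounded density and bounded support, with $S\in L^\infty(\sigma)$. For every locally Lipschitz $f$, Proposition \ref{prop-diff} 3) and dominated convergence give
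\[
\int\frac{f\circ F_{t_j}-f}{t_j}\,\d\sigma\to-\int\la\bb,\nabla f\ra\,\d\sigma .
\]
Take $f=\Phi_{z,h}$, where $z$ and $h$ are now arbitrary. By \eqref{eq-lyap} and Fatou's lemma,
\[
c_{F_hz}-c_z\le\la\bb,\nabla\Phi_{z,h}\ra-2K\Phi_{z,h}\quad\text{a.e.}
\]
With $z=F_sx$ and $h=t-s$, this is \eqref{eq-sol} for the orbit of $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
Proposition \ref{prop-equiv} gives 1) $\Leftrightarrow$ 2). Propositions \ref{prop-exist} and \ref{prop-der} give 1) $\Rightarrow$ 3).

Let $(F_t)$ be any $K$-contraction semigroup, and let $\bb$ be given by Proposition \ref{prop-komura}. By Proposition \ref{prop-der}, $(F_t)$ is generated by $-\bb$ and has initial speed $|\bb|$. The generator is unique, because gradients of Lipschitz functions generate the tangent module. This proves the converse statement.

In \eqref{eq-G} take $s=0$, divide by $t$, and let $t\downarrow0$. For each $\sigma\in\cA(\bb)$ we get $-\la\bb,\nabla Q_\sigma\ra\le G_\sigma$ almost everywhere. So \eqref{eq-P} holds after integration against $\sigma'\otimes\sigma$, for all $\sigma,\sigma'\in\cA(\bb)$. Hence it holds almost everywhere, and 3) $\Rightarrow$ 2).

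Finally, we have seen that the orbits of a $K$-contraction semigroup are integral solutions for its generator. So the semigroup is unique by Proposition \ref{prop-contr}.
\end{proof}

\begin{remark}
Suppose that $\bb\in L^2_\loc(TX)$ is $K$-monotone and that $-\bb$ has a regular Lagrangian flow. Along almost every trajectory, $Q_\sigma$ has derivative $-\la\bb,\nabla Q_\sigma\ra\le G_\sigma$. Using a countable dense family of measures $\sigma$, we see that almost every trajectory is an integral solution. So this flow agrees almost everywhere with $(F_t)$.
\end{remark}

\begin{remark}\label{rk-infty}
The assumption $N<\infty$ is necessary. Let $H=L^2(0,1)$, and let $\gamma_a$ be the law of $\sum_{j\ge1}j^{-a}g_j\sin(j\pi s)$, where the $g_j$ are independent standard Gaussians. For $a\ge1$ this measure has full support, and $(H,\|\cdot\|,\gamma_a)$ is $\rcd(0,\infty)$ \cite{AGS-M}. Let $T_t^+$ and $T_t^-$ be the translations acting on the periodic and on the antiperiodic extension of a function. Both are groups of isometries of $H$.

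For $a=2$, almost every $u$ lies in $H^1_0(0,1)$, and both orbits of $u$ have initial velocity $-u'$. So two different semigroups have the same square integrable velocity field. For $a=1$, almost every $u$ lies outside $H^1(0,1)$, and $\|T_t^+u-u\|/t\to\infty$. So $(T_t^+)$ has infinite speed almost everywhere.
\end{remark}

\subsection{Regularity on non-collapsed spaces}

Let now $\mm=\cH^N$. Then $n=N$, and $\mm(B_r(y))\le C(k,N)r^N$ for $r\le1$ \cite{DPG}. Following \cite{DPG}, $X$ has \emph{no boundary} if its singular set equals the stratum $\mathcal S^{N-2}$. In that case, by \cite{DPG, KM}, there is an open dense topological $N$-manifold $M\subset X$ whose complement has Hausdorff dimension at most $N-2$. For $N=1$ the complement is empty.

\begin{lemma}\label{lem-coer}
Let $\bb$ be $K$-monotone and $B=B_R(o)$. There are $\sigma\in\cA(\bb)$ supported in $\bar B$, and constants $\kappa,A>0$, such that
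\[
\la\bb,\nabla Q_\sigma\ra\ge\kappa|\bb|-A\qquad\text{a.e. in }B .
\]
\end{lemma}

\begin{proof}
For a.e. $y\in B$, the point $y$ is good, and for a.e. $z$ the function $c_z$ is differentiable at $y$ with $|\nabla c_z(y)|=\dd(y,z)$. Fix such a point $y$, a unit vector $v$ and $\delta>0$. We claim that
\begin{equation}\label{eq-slab}
\mm\big(\{z\in B:|\la v,\nabla c_z(y)\ra|\le\delta\}\big)\le C(k,N,R)\,\delta .
\end{equation}
By Egorov's theorem, this set has a compact subset $E$ with at least half its measure, on which the differentiability of $c_z$ at $y$ is uniform in $z$. Let $\gamma$ be a geodesic from $y$ to $z\in E$, and put $p=\nabla c_z(y)$. Then $\la p,\xi_y(\gamma_t)\ra=-t|p|^2+o(t)$ and $|\xi_y(\gamma_t)|=t|p|+o(t)$. So $\xi_y(\gamma_t)=-tp+o(t)$, uniformly in $z$ and $\gamma$. For small $t$ it follows that
\[
E_t\subset\{w\in B_{2Rt}(y):|\la v,\xi_y(w)\ra|\le2\delta t\}.
\]
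By Proposition \ref{prop-diff} 2), the set on the right has $\cH^N$-measure at most $C\delta t^N+o(t^N)$. Now \eqref{eq-mcp} gives \eqref{eq-slab}.

Choose $\delta$ with $C\delta\le\mm(B)/4$. Choose $L$ such that $B\cap\{|\bb|\le L\}$ has measure at least $\frac34\mm(B)$, and let $\sigma$ be the normalized restriction of $\mm$ to this set. For a.e. $y\in B$ put $a(z):=\la\bb,\nabla c_z\ra(y)$. By \eqref{eq-P}, $a\ge-A_0:=-2RL-4R^2|K|$ $\sigma$-a.e. Hence $a\ge|a|-2A_0$. By \eqref{eq-slab}, $|a|\ge\delta|\bb|(y)$ on a set of $\sigma$-measure at least $\frac12$. Integrating in $z$ proves the lemma, with $\kappa=\delta/2$ and $A=2A_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-reg}]
\underline{Part 1)}. Choose a ball $B=B_R(o)$ containing the compact set $\{F_tx:x\in\bar B_0,\ t\le2\}$, and take $\sigma,\kappa,A$ from Lemma \ref{lem-coer}. Let $x\in B_0$ and $x_t=F_tx$. Fix $0\le s<t\le1$ and $\eta>0$, and put
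\[
f:=Q_\sigma+\kappa\sqrt{\eta^2+\dd^2(x_s,\cdot)}\in\cF .
\]
Then $\la\bb,\nabla f\ra\ge-A$ almost everywhere in $B$. The orbit may run in a null set, so we use Lemma \ref{lem-env} to transfer this inequality to it.

For small $\tau>0$, choose $h\le1$ such that $\dd(x_r,x_{r'})\le\tau$ whenever $r,r'\le2$ and $|r-r'|\le h$. Apply Lemma \ref{lem-env} to $q_r=c_{x_r}$ and $\tau f$. For $r\le1$ we have $|\sqrt{2\bar q_r}-\dd(x_r,\cdot)|\le\tau$. So a minimizer $y$ of $\bar q_r+\tau f$ satisfies
\[
\bar q_r(y)\le\tau^2/2+\tau\big(f(x_r)-f(y)\big).
\]
Since $f\ge0$, all minimizers lie in $B$ when $\tau$ is small. Since $f$ is Lipschitz on $B$, the same inequality gives $\dd(x_r,y)=O(\tau)$ and $\bar q_r(y)=O(\tau^2)$. Therefore, uniformly in $r\le1$,
\[
V(r)=\tau f(x_r)+O(\tau^2),\qquad D^+V(r)\le\tau A+O(\tau^2).
\]
Integrate from $s$ to $t$, divide by $\tau$, and let $\tau\downarrow0$ and then $\eta\downarrow0$. We obtain
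\[
\kappa\,\dd(x_s,x_t)\le Q_\sigma(x_s)-Q_\sigma(x_t)+A(t-s).
\]
So the orbit has length at most $\ell:=(2R^2+A)/\kappa$ on $[0,1]$.

Let $0<h\le t\le1$. For $0\le j<\lfloor t/h\rfloor$, contraction gives
\[
\dd(x_{t+h},x_t)\le e^{|K|}\dd(x_{(j+1)h},x_{jh}).
\]
Summing over $j$ yields $\dd(x_{t+h},x_t)\le2e^{|K|}\ell h/t$.

\medskip
\underline{Part 2)}. We show that $F_t$ is locally onto, by a degree argument familiar from Alexandrov geometry \cite{Pe}. Let $B_0\subset B_R(o)$, and put $U=B_{R+2}(o)$ and $Y=\bar B_{R+3}(o)$. Choose $t\in(0,1]$ such that $\dd(F_sx,x)<1$ for all $x\in\bar U$ and $s\le t$. Let $O\subset M\cap B_R(o)$ be an open set homeomorphic to $\R^N$. Then
\[
F_s:(\bar U,\partial U)\to(Y,Y\setminus O),\qquad0\le s\le t,
\]
is a homotopy of maps of compact pairs. In \v Cech cohomology with $\mathbb Z_2$ coefficients, $F_0^*$ is the composition
\[
\mathbb Z_2=H_c^N(O)\to H_c^N(U\cap M)\to H_c^N(U).
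\]
The first arrow is injective by Poincar\'e duality. The second is injective because $U\setminus M$ has topological dimension at most $N-2$, so that $H_c^{N-1}(U\setminus M)=0$. Hence $F_t^*\neq0$, and $F_t(\bar U)$ meets $O$.

As $M$ is dense and $F_t(\bar U)$ is compact, we get $B_R(o)\subset F_t(\bar U)$. Part 1), applied to $\bar U$, now gives $\dd(F_hx,x)\le Ch$ for $x\in B_0$ and $h\le t$. The semigroup property extends this to $h\le1$. By Theorem \ref{th-main}, $|\bb|\le C$ almost everywhere on $B_0$.
\end{proof}

\begin{remark}
Both hypotheses are needed. The gradient of $-\sqrt x$ on $[0,\infty)$ is monotone and is not locally bounded. The Grushin half-plane is a collapsed $\rcd(0,N)$ space for large $N$ \cite{PW, DHPW}. Its translations are isometries, and they move each boundary point by a multiple of $t^\theta$ with $\theta<1$. So part 1) fails there.
\end{remark}

\section{Applications}

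\underline{Example 1: Regularity of convex functions}

\medskip

As in \cite{Han}, $u\in L^1_\loc$ is \emph{weakly $K$-convex} if $\mu\mapsto\int u\,\d\mu$ is $K$-convex along Wasserstein geodesics whose endpoints have bounded densities and bounded supports.

\begin{theorem}
Let $X$ be a non-collapsed $\rcd(k,N)$ space without boundary.
\begin{itemize}
\item[1)] Every continuous, geodesically $K$-convex function $u:X\to\R$ is locally Lipschitz.
\item[2)] Every weakly $K$-convex function $u\in W^{1,2}_\loc$ has a locally Lipschitz representative.
\end{itemize}
\end{theorem}

\begin{proof}
1) By $K$-convexity and continuity, $u\ge-C-C\dd^2(o,\cdot)$. By Sturm's theorem \cite{S-G}, there is a $K$-contraction semigroup with
\[
\frac{\d}{\d t}c(F_tx,y)+Kc(F_tx,y)\le u(y)-u(F_tx)
\]
for all $x,y$ and a.e. $t$. Integrate over $[0,h]$, divide by $h$, and let $h\downarrow0$. By Theorem \ref{th-reg} 2), for $x$ in a bounded set and all $y$,
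\[
u(x)-u(y)\le C\dd(x,y)+|K|c(x,y).
\]
Exchanging $x$ and $y$ proves the claim.

2) The field $\nabla u$ is $K$-monotone, as in \cite{Han}. Indeed, along the geodesic $(\mu_t)$ from $\mu$ to $\nu$, the derivative of $\int u\,\d\mu_t$ at $t=0$ is $-\int\la\nabla u,\nabla\varphi\ra\,\d\mu$ \cite{GH}. By convexity it is at most $\int u\,\d(\nu-\mu)-\frac K2W_2^2(\mu,\nu)$. Adding the inequality with $\mu$ and $\nu$ exchanged gives monotonicity. By Theorems \ref{th-main} and \ref{th-reg}, $|\nabla u|\in L^\infty_\loc$. The Sobolev-to-Lipschitz property concludes the proof.
\end{proof}

\bigskip
\underline{Example 2: A product formula}

\begin{theorem}
Let $X$ be an $\rcd(k,N)$ space with $N<\infty$. For $i=1,2$ let $(F^i_t)$ be any $K_i$-contraction semigroup, generated by $-\bb_i$. Then for all $x\in X$ and $t\ge0$,
\[
\lim_{j\to\infty}\big(F^1_{t/j}\circ F^2_{t/j}\big)^j(x)=F_tx,
\]
where $(F_t)$ is the $(K_1+K_2)$-contraction semigroup generated by $-(\bb_1+\bb_2)$.
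\end{theorem}

\begin{proof}
By \eqref{eq-P}, $\bb_1+\bb_2$ is $(K_1+K_2)$-monotone. Let $t>0$. Let $z_j$ be the curve which starts at $x$ and follows $F^2$ and $F^1$ alternately, each for time $t/j$. We must find the limit of $z_j(2t)$.

For a.e. $y$ these curves satisfy \eqref{eq-gr}, with $\max_i|K_i|$ and $\max_i|\bb_i|(y)$ in place of $|K|$ and $|\bb|(y)$. So they are uniformly bounded on bounded intervals. Using a finite $\eta$-net of such points $y$, we get
\[
\dd(z_j(s),z_j(s'))\le2\eta+C_\eta|s-s'|
\]
on such an interval. Hence the curves are equicontinuous. Let $z$ be a locally uniform limit of a subsequence.

Let $\sigma\in\cA(\bb_1)\cap\cA(\bb_2)$, and let $G_\sigma^i$ be the function in \eqref{eq-G} for $(\bb_i,K_i)$. These functions are continuous. So summing \eqref{eq-G} over the pieces of $z_j$ and passing to the limit gives
\[
Q_\sigma(z(s'))-Q_\sigma(z(s))\le\frac12\int_s^{s'}(G^1_\sigma+G_\sigma^2)(z(r))\,\d r\qquad(s<s').
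\]
These measures $\sigma$ suffice to test \eqref{eq-sol}. Thus $r\mapsto z(2r)$ is an integral solution for $\bb_1+\bb_2$. By uniqueness $z(2t)=F_tx$, and the whole sequence converges.
\end{proof}

\bigskip
\underline{Example 3: Stability}

\medskip

Let $\rcd(k,N)$ spaces $(X_i,\dd_i,\mm_i)$ converge to $(X,\dd,\mm)$ in the pointed measured Gromov--Hausdorff sense, inside a common proper metric space $Z$. Collapse is allowed. Let $\bb_i\in L^1_\loc(TX_i)$ and $\bb\in L^1_\loc(TX)$. We say that $\bb_i\to\bb$ \emph{weakly} if $\sup_i\int_B|\bb_i|\,\d\mm_i<\infty$ for every ball $B\subset Z$, and
\[
\int\chi\la\bb_i,\nabla c_{x_i}\ra\,\d\mm_i\to\int\chi\la\bb,\nabla c_x\ra\,\d\mm
\]
whenever $\chi\in C_c(Z)$ and $X_i\ni x_i\to x$. The stability result in \cite{Han} assumes Sobolev regularity and uniformly bounded divergences. In finite dimension neither is needed.

\begin{theorem}
Suppose that the fields $\bb_i$ are $K$-monotone and that $\bb_i\to\bb$ weakly. Then $\bb$ is $K$-monotone, and the semigroups generated by $-\bb_i$ and $-\bb$ satisfy $F^i_tx_i\to F_tx$, locally uniformly in $t$, whenever $x_i\to x$.
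\end{theorem}

\begin{proof}
Let $y\in X$ and $\eta>0$. For large $i$, Chebyshev's inequality gives a point $y_i\in X_i\cap B_\eta(y)$ at which \eqref{eq-gr} holds for all orbits, with $|\bb_i|(y_i)\le C(y,\eta)$. As in the previous proof, the maps $(t,x)\mapsto F_t^ix$ are locally bounded and equicontinuous. So a subsequence converges to a $K$-contraction semigroup $(F_t)$ on $X$.

Integrate \eqref{eq-sol} against $\chi\mm_i$ with $0\le\chi\in C_c(Z)$, and pass to the limit by dominated convergence in time. This shows that all orbits of $(F_t)$ are integral solutions for $\bb$. By Proposition \ref{prop-der}, $(F_t)$ is generated by $-\bb$. By Theorem \ref{th-main}, $\bb$ is $K$-monotone, and the limit does not depend on the subsequence.
\end{proof}

\end{document}
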